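\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\title{Julia sets of automorphisms of Markov surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that two loxodromic automorphisms of a Markov cubic surface with the same Julia set have a common iterate, unless the surface is the Cayley cubic. It is in fact enough that one of them has bounded forward orbits on the Julia set of the other. This follows from an estimate for traces: on the Julia set of a pseudo-Anosov class $f$, the largest trace of a simple closed curve $\gamma$ is exponential in the square root of the intersection number of $\gamma$ and $f(\gamma)$.
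\end{abstract}

\maketitle

\section{Introduction}

The question of whether a holomorphic map can be recovered from its Julia set goes back to Fatou and Julia. In one variable, it was answered for polynomials by Beardon \cite{Bea90}, and Levin and Przytycki \cite{LP97} described the pairs of rational maps with the same measure of maximal entropy. In two variables, it follows from the work of Lamy \cite{Lam01} and of Dujardin and Favre \cite{DF17} that two compositions of Hénon maps with the same Julia set have a common iterate. The proof uses that both maps are in normal form in the same coordinates, so that the Julia set determines the Green function. Dujardin \cite{Duj26} recently drew attention to the difficulty of the problem when this is not so. He explains how random dynamics settles most cases of the weaker problem where the two maps have the same equilibrium measure, and notes that the problem for Julia sets is widely open.

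Besides the plane, the main examples of affine surfaces with a large group of automorphisms are the \emph{Markov surfaces}
\begin{equation}\label{eq:markov}
S=\{(x,y,z)\in\C^3 : x^2+y^2+z^2=xyz+Ax+By+Cz+D\},
\end{equation}
where $A,B,C,D\in\C$. They are the relative $\mathrm{SL}_2(\C)$-character varieties of the sphere with four holes and, for $A=B=C=0$, of the torus with one hole. The action of the mapping class group on them describes the monodromy of the sixth Painlevé equation, and contains the trace maps of substitution Schrödinger operators such as the Fibonacci Hamiltonian. Pseudo-Anosov classes act as \emph{loxodromic} automorphisms, i.e., with positive entropy. Their dynamics was studied by Iwasaki and Uehara \cite{IU07}, Cantat and Loray \cite{CL09}, and Cantat \cite{Can09}, following the approach of Bedford and Smillie \cite{BS91} to Hénon maps.

One surface is exceptional. The \emph{Cayley cubic}, given by $(A,B,C,D)=(0,0,0,4)$, is a quotient of $(\C^*)^2$, and all its loxodromic automorphisms have the same Julia set. On the other Markov surfaces, the closest earlier results are due to Abboud. He proved that two loxodromic automorphisms $f,g$ with a Zariski dense set of common periodic points have the same periodic points \cite{Abb24a,Abb24b}. For the torus with parabolic or suitable elliptic boundary holonomy, he deduced that they have a common iterate. To do so, he uses the hyperbolic structure of the mapping torus of $f$ and Minsky's work \cite{Min99} to find a saddle point of $f$ which escapes under $g$. No such geometric structure is available for general $A,B,C,D$. We also refer to \cite{CDM24} for a classification of the stationary measures of the full group on real Markov surfaces.

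\medskip

In this paper, we solve the problem of equal Julia sets on all Markov surfaces. We do so by reading the automorphism off the size of the trace functions on its Julia set.

Given a loxodromic automorphism $f$ of $S$, we denote by $K_f^+$ and $K_f^-$ the sets of points with bounded forward and backward orbit. We set $K_f:=K_f^+\cap K_f^-$ and $J_f:=\partial K_f^+\cap\partial K_f^-$, and we denote by $J_f^*$ the support of the measure of maximal entropy $\mu_f$. We have $J_f^*\subset J_f\subset K_f$.

Essential simple closed curves correspond to primitive vectors $v\in\Z^2$ up to sign, and each of them defines a trace function $\tau_v$ on $S$. The Vieta involutions generate a subgroup $\Gamma$ of finite index in $\mathrm{Aut}(S)$. Every $f\in\Gamma$ has a matrix $M_f\in \mathrm{GL}_2(\Z)$ such that $\tau_v\circ f=\tau_{M_fv}$, see Section \ref{ss:traces}. We set
\[
q_f(v):=|\det(v,M_fv)|.
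\]
On the torus, this is the intersection number of the curve $v$ with its image.

\begin{thm}\label{th:growth}
Let $S$ be a Markov surface other than the Cayley cubic and let $f\in\Gamma$ be loxodromic. There exists $c>0$ such that, for every primitive $v\in\Z^2$,
\[
c\sqrt{q_f(v)}-c^{-1}\;\le\;\log^+\max_{J_f^*}|\tau_v|\;\le\;\log^+\max_{K_f}|\tau_v|\;\le\; c^{-1}\sqrt{q_f(v)}.
\]
\end{thm}

We deduce the following rigidity theorem, in which only an inclusion is assumed.

\begin{thm}\label{th:rigidity}
Let $S$ be a Markov surface other than the Cayley cubic and let $f,g$ be loxodromic automorphisms of $S$. If $J_f^*\subset K_g^+$, then $f^n=g^m$ for some non-zero integers $n,m$.
\end{thm}

\begin{coro}\label{c:equiv}
Let $S,f,g$ be as in Theorem \ref{th:rigidity}. The following are equivalent:
\begin{enumerate}
\item $f^n=g^m$ for some non-zero integers $n,m$;
\item one of the equalities $K_f=K_g$, $J_f=J_g$, $J_f^*=J_g^*$, $\mu_f=\mu_g$ holds;
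\item every periodic point of $f$ has bounded forward orbit under $g$.
\end{enumerate}
\end{coro}

The parameters $A,B,C,D$ are arbitrary complex numbers, and $S$ may be singular. Our results do not cover the automorphisms of $\C^2$, for which the analogue of Theorem \ref{th:rigidity} is false, see Remark \ref{r:plane}.

\medskip

The proof of Theorem \ref{th:growth} has two parts. Near infinity, the complex lengths of the simple closed curves extend to a homogeneous function of $v$. We show that this function has a corner at each rational slope, unless $S$ is the Cayley cubic, and that these corners cannot cancel each other. This part follows Bowditch's study of Markoff maps \cite{Bow98} and its extensions \cite{TWZ08,MPT15}. The corners are a complex version of those found by McShane and Rivin \cite{MR95} for hyperbolic punctured tori.

We then work on the backward Green current of $f$. A Bernstein--Walsh inequality on this current carries any bound for the traces on $J_f^*$ to a neighbourhood of infinity. If the traces grew slowly in some direction which is not fixed by $M_f$, a mean value property would turn the resulting inequality into an equality. This would force the corners to cancel.

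\section{Trace functions and their asymptotics}

\subsection{Trace functions}\label{ss:traces}

We refer to \cite{EH74,CL09,Can09,MPT15} for the facts in this subsection. The Vieta involution $(x,y,z)\mapsto(yz+A-x,y,z)$ and its two analogues generate a group $\Gamma\simeq\Z/2*\Z/2*\Z/2$, which has finite index in $\mathrm{Aut}(S)$.

For a primitive $v\in\Z^2$, we set $A_v:=A$, $B$, or $C$ according to whether $v$ is congruent to $(1,0)$, $(0,1)$, or $(1,1)$ modulo $2$. The regular functions $\tau_v=\tau_{-v}$ on $S$ are determined by $\tau_{(1,0)}=x$, $\tau_{(0,1)}=y$, $\tau_{(1,1)}=z$, and by the first of the following relations, which hold for every basis $(u,v)$ of $\Z^2$:
\begin{gather}
\tau_{u+v}+\tau_{u-v}=\tau_u\tau_v+A_{u+v},\label{eq:edge}\\
\tau_u^2+\tau_v^2+\tau_{u+v}^2=\tau_u\tau_v\tau_{u+v}+A_u\tau_u+A_v\tau_v+A_{u+v}\tau_{u+v}+D.\label{eq:vertex}
\end{gather}
For each $f\in\Gamma$ there is a matrix $M_f\in\mathrm{GL}_2(\Z)$, defined up to sign, such that $\tau_v\circ f=\tau_{M_fv}$ for all $v$. The map $f\mapsto \pm M_f$ is an anti-isomorphism from $\Gamma$ to the congruence subgroup of level $2$ of $\mathrm{PGL}_2(\Z)$. An automorphism of $S$ is loxodromic when one of its iterates belongs to $\Gamma$ and has a matrix of spectral radius larger than $1$.

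\begin{rem}\label{r:basis}
For every basis $(u,v)$, the map $(\tau_u,\tau_v,\tau_{u+v})$ is an isomorphism from $S$ to a Markov surface whose parameters are obtained by permuting $A,B,C$. It respects the trace functions. Hence, we are free to change the basis of $\Z^2$.
\end{rem}

\subsection{Expansion at a vertex at infinity}\label{ss:expansion}

The closure $\overline S$ of $S$ in $\mathbb P^3$ meets the plane at infinity along the triangle $\Delta=\{xyz=0\}$, and is smooth near it. Let $p$ be the vertex of $\Delta$ where $x=y=0$. In the coordinates $s=y/z$, $t=x/z$, and $r=1/z$, equation \eqref{eq:markov} becomes
\[
rU=st,\qquad\text{where}\quad U:=1+s^2+t^2-r(At+Bs+C)-Dr^2.
\]
Thus $\sigma=(s,t)$ is a local chart of $\overline S$ centred at $p$. We have $U(0)=1$ and
\begin{equation}\label{eq:xyz}
x=U/s,\qquad y=U/t,\qquad z=U/(st).
\end{equation}
We set $\|\sigma\|:=\max(|s|,|t|)$. For a small $\rho\in(0,1/8)$, we consider the bidisk $\B:=\{\|\sigma\|<\rho\}$ and the set $\B^*:=\B\cap S=\B\setminus\{st=0\}$. Given $w=(i,j)\in\R^2$, we write $|w|:=|i|+|j|$. If $w\in\Z^2$, we also write $\sigma^w:=s^it^j$.

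\begin{defi}
A \emph{Farey pair} is a pair $(u,v)$ of vectors with non-negative integer coordinates such that $\det(u,v)=1$. Its \emph{children} are $(u,u+v)$ and $(u+v,v)$, and its \emph{cone} is $\R_{\ge0}u+\R_{\ge0}v$.
\end{defi}

The Farey pairs form a binary tree, whose root $((1,0),(0,1))$ has generation $0$. The cones of a given generation tile the positive quadrant, and a pair $(u,v)$ of generation $N$ satisfies $|u+v|\ge N+2$. Every primitive vector in the open quadrant is equal to $u+v$ for exactly one Farey pair.

\begin{lem}\label{l:lengths}
If $\rho$ is small enough, there exist $c_0>0$ and, for each primitive $v$ in the positive quadrant, a holomorphic function $h_v$ on $\B$ such that:
\begin{enumerate}
\item $h_v(0)=0$ and $|h_v|\le|v|-1/2$;
\item the function $\Lambda_v:=\sigma^{-v}e^{h_v}$ satisfies $\tau_v=\Lambda_v+\Lambda_v^{-1}$ on $\B^*$;
\item $|h_{u+v}-h_u-h_v|\le c_0(3\|\sigma\|)^{|u+v|}$ for every Farey pair $(u,v)$.
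\end{enumerate}
\end{lem}

\begin{proof}
Observe that (1) implies
\begin{equation}\label{eq:large}
|\Lambda_v|\ge(3\|\sigma\|)^{-|v|}\ge(3\rho)^{-1}.
\end{equation}
We say that a Farey pair $(u,v)$ is \emph{good} if $h_u$ and $h_v$ have been constructed, satisfy (1) and (2), and $|\tau_{u+v}|\ge\frac12|\Lambda_u\Lambda_v|$ on $\B^*$. By \eqref{eq:xyz}, the root is good for $\rho$ small. Given a good pair, we construct $h_{u+v}$, prove (3), and check that both children are good. The conditions on $\rho$ below depend only on $c_1:=|A|+|B|+|C|+|D-4|$.

Set $P:=\Lambda_u\Lambda_v$ and $X:=\tau_{u+v}$. Relation \eqref{eq:vertex} can be written as
\[
\Big(X-P-\frac1P\Big)\Big(X-\frac{\Lambda_u}{\Lambda_v}-\frac{\Lambda_v}{\Lambda_u}\Big)=A_u\tau_u+A_v\tau_v+A_{u+v}X+D-4.
\]
By \eqref{eq:large} and the inequality $|X|\ge|P|/2$, the second factor on the left has modulus at least $|X|/2$, and the right hand side has modulus at most $c_1|X|$. Hence, $|X-P|\le2c_1+1$.

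Let $\Lambda_{u+v}$ be the solution of $\Lambda+\Lambda^{-1}=X$ of modulus larger than $1$. It is holomorphic on $\B^*$ and $|\Lambda_{u+v}-P|\le2c_1+2$. The principal logarithm $\epsilon:=\log(\Lambda_{u+v}/P)$ therefore satisfies
\[
|\epsilon|\le(4c_1+4)/|P|\le1/2.
\]
Being bounded, $\epsilon$ extends holomorphically to $\B$, and it vanishes at $0$. The function $h_{u+v}:=h_u+h_v+\epsilon$ satisfies (1) and (2), and (3) follows from \eqref{eq:large}.

Finally, \eqref{eq:edge} gives $\tau_{2u+v}=\tau_u\tau_{u+v}+A_v-\tau_v$. By \eqref{eq:large}, the quotient of this function by $\Lambda_u\Lambda_{u+v}$ is $1+O(\rho^2)$, with a constant depending only on $c_1$. So $(u,u+v)$ is good. The other child is treated in the same way.
\end{proof}

For a Farey pair $I=(u,v)$, let $\ell_I\colon\R^2\to\mathcal O(\B)$ be the $\R$-linear map such that $\ell_I(u)=h_u$ and $\ell_I(v)=h_v$. Passing from $I$ to one of its children adds to $\ell_I$ the product of $h_{u+v}-h_u-h_v$ with $\det(u,\cdot)$ or $\det(\cdot,v)$. The integer $|u+v|$ strictly increases along each branch of the tree. Summing the bounds in Lemma \ref{l:lengths} (3), we find a constant $c_2$ such that
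\begin{equation}\label{eq:tail}
|\ell_{I'}(w)-\ell_I(w)|\le c_2|w|(4\|\sigma\|)^N
\end{equation}
for every $w\in\R^2$, every $I$ of generation $N$, and every descendant $I'$ of $I$.

This has two consequences. First, given a vector $\xi$ of positive irrational slope, the maps $\ell_I$ converge along the branch of the pairs whose cones contain $\xi$. We denote the limit by $\ell_\xi$. Second, the continuous piecewise linear map which is equal to $\ell_I$ on the cone of each pair $I$ of generation $N$ converges as $N\to\infty$, uniformly on bounded subsets of the quadrant. The limit is a continuous and positively homogeneous map $w\mapsto h_w$, which extends the functions $h_v$ of Lemma \ref{l:lengths} and satisfies $h_\xi=\ell_\xi(\xi)$. All the functions $h_w$ and $\ell_\xi(w)$ are bounded on $\B$ and vanish at the origin.

\subsection{Corners at rational slopes}

The linear map $\ell_\xi$ should be thought of as the tangent to $w\mapsto h_w$ at $\xi$. We now show that it agrees with this map in no other direction.

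\begin{prop}\label{p:corners}
Assume that $S$ is not the Cayley cubic. Let $\xi$ and $\eta$ be non-proportional vectors in the open positive quadrant, with $\xi$ of irrational slope. Then the holomorphic function $h_\eta-\ell_\xi(\eta)$ is not identically zero.
\end{prop}

We first compute the jump of the tangent at a primitive vector $v$. Denote by $B_v,C_v$ the two parameters among $A,B,C$ which are attached to the classes modulo $2$ other than that of $v$, and set
\[
R_v(\tau):=1-\frac{A_v\tau+D-4}{\tau^2-4}+\frac{B_v^2+C_v^2+B_vC_v\tau}{(\tau^2-4)^2}.
\]

\begin{lem}\label{l:jump}
Let $(w,v)$ and $(v,w')$ be Farey pairs. Then
\[
\lim_{n\to\infty}\big(\ell_{(v,w'+nv)}-\ell_{(w+nv,v)}\big)=\kappa_v\det(v,\cdot),
\]
where $\kappa_v$ is the holomorphic function on $\B$ such that $\kappa_v(0)=0$ and $e^{\kappa_v}=R_v(\tau_v)$.
\end{lem}

\begin{proof}
We have $w+w'=kv$ for some integer $k$. The difference in the statement vanishes at $v$. Evaluating it at $w'+nv$, we see that it is equal to $\kappa^{(n)}\det(v,\cdot)$, where
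\[
\kappa^{(n)}:=h_{w+nv}+h_{w'+nv}-(k+2n)h_v.
\]
By \eqref{eq:tail}, the functions $\kappa^{(n)}$ converge uniformly, and their limit vanishes at $0$. It remains to compute the limit of
\[
e^{\kappa^{(n)}}=\Lambda_{w+nv}\,\Lambda_{w'+nv}\,\Lambda_v^{-k-2n}
\]
at a point of $\B^*$.

Write $\tau:=\tau_v$ and $y_n:=\tau_{w+nv}$ for $n\in\Z$. As $R_v$ is symmetric in $B_v,C_v$, we can take $B_v=A_w$ and $C_v=A_{w+v}$. By \eqref{eq:edge}, we have $y_{n+1}+y_{n-1}=\tau y_n+A_{w+(n+1)v}$. This recurrence has the $2$-periodic solution $(\gamma_n)$ given by
\[
\gamma_0=\frac{2B_v+\tau C_v}{4-\tau^2},\qquad\gamma_1=\frac{2C_v+\tau B_v}{4-\tau^2}.
\]
Hence, $y_n=\gamma_n+\alpha\Lambda_v^n+\beta\Lambda_v^{-n}$ for some $\alpha,\beta\in\C$. Since $\tau_{w'+nv}=y_{-k-n}$, the limit that we want is $\alpha\beta$.

Set $Y:=y_0-\gamma_0=\alpha+\beta$ and $Z:=y_1-\gamma_1=\alpha\Lambda_v+\beta\Lambda_v^{-1}$. Expanding $Y^2+Z^2-\tau YZ$ in terms of $\alpha,\beta$ on the one hand, and completing the square in \eqref{eq:vertex} on the other, we get
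\[
\alpha\beta(4-\tau^2)=Y^2+Z^2-\tau YZ=D+A_v\tau-\tau^2+\frac{B_v^2+C_v^2+B_vC_v\tau}{4-\tau^2}.
\]
This gives $\alpha\beta=R_v(\tau)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:corners}]
The identity $R_v\equiv1$ means that
\[
(A_v\tau+D-4)(\tau^2-4)=B_v^2+C_v^2+B_vC_v\tau
\]
as polynomials in $\tau$. It forces $A_v=B_v=C_v=0$ and $D=4$, which is excluded. Hence, for every $v$, the function $\log R_v(\tau)$ is equivalent at infinity to $b_v\tau^{-k_v}$, for some $b_v\neq0$ and $k_v\ge1$. As $1/\tau_v=\sigma^v(1+O(\|\sigma\|))$, we obtain
\begin{equation}\label{eq:leading}
\kappa_v=b_v\sigma^{k_vv}+\text{terms of higher total degree}.
\end{equation}

Let $\mathcal V$ be the set of the primitive vectors lying strictly between $\xi$ and $\eta$. Let $d$ be the minimum of $k_v|v|$ on $\mathcal V$, and fix $N>d$. Consider the consecutive pairs $I_0,\dots,I_m$ of generation $N$, starting with the one whose cone contains $\xi$ and ending with the first one whose cone contains $\eta$. Let $v_i\in\mathcal V$ be the vector shared by $I_{i-1}$ and $I_i$. Every $v\in\mathcal V$ with $|v|\le N$ is one of the $v_i$.

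By \eqref{eq:tail}, the function $h_\eta-\ell_\xi(\eta)$ differs from $\ell_{I_m}(\eta)-\ell_{I_0}(\eta)$ by $O(\|\sigma\|^N)$. We write the latter as a telescopic sum, and apply Lemma \ref{l:jump} and \eqref{eq:tail} to each term. This gives
\[
h_\eta-\ell_\xi(\eta)=\sum_{i=1}^m|\det(v_i,\eta)|\,\kappa_{v_i}+O(\|\sigma\|^N).
\]
By \eqref{eq:leading}, the homogeneous part of degree $d$ of this function is the sum of the terms $|\det(v,\eta)|\,b_v\sigma^{k_vv}$ over the $v\in\mathcal V$ with $k_v|v|=d$. These terms are non-zero, and distinct primitive vectors give distinct monomials. The assertion follows.
\end{proof}

\section{Preliminaries on loxodromic automorphisms}

\subsection{Dynamics at infinity}

We say that $f\in\Gamma$ is \emph{positive} if $M_f$ can be chosen in $\mathrm{SL}_2(\Z)$ with positive entries. Every loxodromic automorphism has an iterate which is positive in a suitable basis. The sets $K_f^\pm$ and the measure $\mu_f$ do not change when $f$ is replaced by a positive iterate. Hence, in this section we can assume that $f$ is positive.

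The axis of $M_f$ then crosses the Farey triangle with vertices $0,1,\infty$. So $f$ is a cyclically reduced word in the Vieta involutions, in which all three of them occur. The behaviour of such words at infinity is described in \cite{IU07,CL09,Can09}.

\begin{prop}\label{p:infinity}
There are two distinct vertices $p^+,p^-$ of $\Delta$ such that $f^{\pm1}$ extends holomorphically to $\overline S\setminus\{p^\mp\}$ and maps $\Delta\setminus\{p^\mp\}$ to $p^\pm$.
\end{prop}

\begin{lem}\label{l:filtration}
The following assertions hold.
\begin{enumerate}
\item Every unbounded forward orbit converges to $p^+$.
\item If $E\subset K_f^+$ is compact, then $\bigcup_{n\ge0}f^n(E)$ is bounded.
\item The only possible accumulation point of $K_f^-$ on $\Delta$ is $p^+$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $f^{\pm1}$ is constant on two transverse lines through $p^\pm$, so its differential vanishes at this point. Hence, $p^\pm$ has arbitrarily small neighbourhoods $V^\pm$ such that $f^{\pm1}(V^\pm)\subset V^\pm$ and $f^{\pm n}\to p^\pm$ uniformly on $V^\pm$. By Proposition \ref{p:infinity}, the complement $Q$ of $f^{-1}(V^+)\cup V^-$ in $\overline S$ is a compact subset of $S$.

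Let $E\subset S$ be a compact set whose forward images avoid $V^+$. For $n$ large, $f^{-n}(V^-)$ is disjoint from $E$, and so $f^n(E)\subset Q$. This proves (1) and (2). We also have $K_f^+\subset Q\cup V^-$. As $V^-$ is arbitrarily small, the same argument for $f^{-1}$ gives (3).
\end{proof}

\subsection{Green functions and the equilibrium measure}

Let $\lambda>1$ be the spectral radius of $M_f$. We use the following results from \cite{Can09}, see also \cite{IU07,Abb24b}. When $S$ is singular, all currents are considered on its minimal resolution, to which $f$ lifts.

\begin{prop}\label{p:green}
The functions $G^\pm:=\lim_{n\to\infty}\lambda^{-n}\log^+\|f^{\pm n}\|$ are continuous and plurisubharmonic. They satisfy $G^\pm\circ f^{\pm1}=\lambda G^\pm$ and $\{G^\pm=0\}=K_f^\pm$, and they are pluriharmonic where they are positive. The set $K_f$ is compact. Setting $T^\pm:=dd^cG^\pm$, the measure $T^+\wedge T^-$ is a positive multiple of $\mu_f$. Its support $J_f^*$ is contained in the closure of the set of periodic points.
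\end{prop}

In particular, $T^-$ is supported on $K_f^-$ and $f^*T^-=\lambda^{-1}T^-$. We will integrate by parts against $T^-$ with differences of continuous plurisubharmonic functions, which is allowed by the theory of Bedford and Taylor \cite{BT82}.

\section{Proof of Theorem \ref{th:growth}}

The lower bound is a consequence of the following statement.

\begin{prop}\label{p:direction}
Let $S$ and $f$ be as in Theorem \ref{th:growth}. Let $(v_n)$ be a sequence of primitive vectors such that $|v_n|\to\infty$ and $v_n/|v_n|\to\eta$. If $\eta$ is not an eigenvector of $M_f$, then
\[
\liminf_{n\to\infty}\frac1{|v_n|}\log^+\max_{J_f^*}|\tau_{v_n}|>0.
\]
\end{prop}

Let us first normalize the situation. The contracting direction of $M_f$ is irrational, so it lies in arbitrarily small intervals bounded by Farey neighbours. We choose such an interval whose closure contains neither the expanding direction nor the direction of $\eta$. By Remark \ref{r:basis}, we can assume that its complement is the set of the non-negative slopes. Up to changing signs and replacing $f$ by an iterate, $f$ is then positive, and $\eta$ and the $v_n$ lie in the open positive quadrant.

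We write $M:=M_f$. We set $\xi:=\lim_{n\to\infty}\lambda^{-n}M^n(1,1)$ and fix an eigenvector $\xi'$ for the eigenvalue $\lambda^{-1}$. Every $w\in\R^2$ decomposes as
\[
w=a(w)\,\xi+b(w)\,\xi'.
\]
The linear form $a$ is injective on $\Z^2$, and it is positive on the non-zero vectors of the positive quadrant. Moreover, $b(\eta)\neq0$.

For $w=(i,j)\in\R^2$, we define pluriharmonic functions on $\B^*$ by
\[
L(w):=-i\log|s|-j\log|t|+\re\ell_\xi(w)\qquad\text{and}\qquad H:=L(\xi').
\]

\begin{lem}\label{l:chart}
We have $G^+=L(\xi)$ on $\B^*$, and $G^+$ is proper on $K_f^-$. There exists $r_0>0$ such that $Y:=K_f^-\cap\{G^+\ge r_0\}$ is contained in $\B^*$. On $Y$, we have
\[
H\circ f=\lambda^{-1}H,\qquad H=O(1/G^+),\qquad|s|\asymp e^{-a(1,0)G^+},\qquad|t|\asymp e^{-a(0,1)G^+}.
\]
\end{lem}

\begin{proof}
The coordinates of $f^n$ are $\tau_{M^n(1,0)}$, $\tau_{M^n(0,1)}$, and $\tau_{M^n(1,1)}$. By Lemma \ref{l:lengths}, on $\B^*$ the third one tends to infinity and dominates the other two. So $f^n\to p$ on $\B^*$, and $p=p^+$ by Lemma \ref{l:filtration} (1). The continuity and homogeneity of $w\mapsto h_w$ give
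\[
G^+=\lim_{n\to\infty}\lambda^{-n}\log|\Lambda_{M^n(1,1)}|=L(\xi)\qquad\text{on }\B^*.
\]
In particular, $G^+$ tends to infinity at $p$. By Lemma \ref{l:filtration} (3), $G^+$ is proper on $K_f^-$ and $K_f^-\setminus\B$ is compact. This gives the existence of $r_0$. Observe that $f(Y)\subset Y$.

For a Farey pair $I=(u,v)$, let $L_I$ be the linear map which sends $u$ and $v$ to $\log|\Lambda_u|$ and $\log|\Lambda_v|$. Since $\Lambda_v$ is the larger solution of $\Lambda+\Lambda^{-1}=\tau_v$, we have $\Lambda_v\circ f=\Lambda_{Mv}$ on $Y$. Hence, $L_I(w)\circ f=L_{MI}(Mw)$ on $Y$. The cones of the pairs $I_n:=(M^n(1,0),M^n(0,1))$ decrease to the ray of $\xi$, so $L_{I_n}\to L$. It follows that $L(w)\circ f=L(Mw)$, and in particular that $H\circ f=\lambda^{-1}H$ on $Y$.

Thus the product $G^+H$ is invariant on $Y$. It is bounded, because every point of $Y$ is a forward image of a point of the compact set $Y\cap\{G^+\le\lambda r_0\}$. The last two estimates follow from the identity $L(w)=a(w)G^++b(w)H$, since $H$ and $\ell_\xi(w)$ are bounded on $Y$.
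\end{proof}

For every primitive $v$ in the positive quadrant, Lemma \ref{l:chart} gives
\begin{equation}\label{eq:excess}
\log|\Lambda_v|-a(v)G^+=b(v)H+\re\big(h_v-\ell_\xi(v)\big)\qquad\text{on }\B^*.
\end{equation}
The right hand side tends to $0$ at infinity in $Y$. We use this to prove an inequality of Bernstein--Walsh type with no loss in the constant.

\begin{lem}\label{l:BW}
For every primitive $v$ in the positive quadrant, we have
\[
\log|\tau_v|\le a(v)G^++\log^+\max_{J_f^*}|\tau_v|\qquad\text{on }\supp T^-\cap\B^*.
\]
\end{lem}

\begin{proof}
Fix $c>\log^+\max_{J_f^*}|\tau_v|$ and set
\[
\phi:=\max\big(\log|\tau_v|-c,\;a(v)G^+\big),\qquad\psi:=\phi-a(v)G^+.
\]
The function $\phi$ is continuous and plurisubharmonic, and $\psi$ is non-negative and vanishes on $J_f^*$. By \eqref{eq:excess} and because $c>0$, $\psi$ also vanishes near every point of $K_f^-$ outside a compact set. So $\supp\psi\cap\supp T^-$ is compact, and
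\begin{align*}
\int d\psi\wedge d^c\psi\wedge T^-&=-\int\psi\,dd^c\psi\wedge T^-\\
&=a(v)\int\psi\,T^+\wedge T^--\int\psi\,dd^c\phi\wedge T^-\le0.
\end{align*}
Hence, the positive measure $d\psi\wedge d^c\psi\wedge T^-$ is zero. Setting $\theta:=|x|^2+|y|^2+|z|^2$, the Cauchy--Schwarz inequality gives
\[
\int\psi\,dd^c\theta\wedge T^-=-\int d\psi\wedge d^c\theta\wedge T^-=0.
\]
The form $dd^c\theta$ is non-negative, and it is strictly positive on $\B^*$. Therefore, $\psi=0$ on $\supp T^-\cap\B^*$. We conclude by letting $c$ decrease to $\log^+\max_{J_f^*}|\tau_v|$.
\end{proof}

We now consider the positive measure
\[
\nu:=dG^+\wedge d^cG^+\wedge T^-\qquad\text{on }\{G^+>r_0\},
\]
and we denote its support by $Z$. We have $Z\subset Y\cap\supp T^-$. Since $f^*\nu=\lambda\nu$, we also have $f(Z)\subset Z$.

\begin{lem}\label{l:mean}
The set $Z$ is not empty. Let $\varphi$ be a pluriharmonic function on $\B^*$ which is non-positive on $Z$ and tends to $0$ at infinity in $Z$. Then $\varphi=0$ on $Z$.
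\end{lem}

\begin{proof}
For a smooth function $\chi$ on $\R$ with support in $(r_0,\infty)$, we have
\begin{equation}\label{eq:chi}
dd^c\chi(G^+)\wedge T^-=\chi''(G^+)\,\nu.
\end{equation}
Choose $\chi$ such that $\chi(r)-r$ is constant for large $r$. As $G^+$ is proper on $\supp T^-$, Stokes' theorem shows that the measure in \eqref{eq:chi} has the same total mass as $T^+\wedge T^-$. So $\nu\neq0$.

Now let $\chi$ have compact support in $(r_0,\infty)$. By \eqref{eq:chi} and Stokes' theorem, we have $\int\varphi\,\chi''(G^+)\,d\nu=0$. This means that the distribution $G^+_*(\varphi\nu)$ has zero second derivative on $(r_0,\infty)$, so it has an affine density. The same is true of $G^+_*\nu$. The relations $f^*\nu=\lambda\nu$ and $G^+\circ f=\lambda G^+$ imply that the density of $G^+_*\nu$ is constant. Since $\varphi$ tends to $0$, the affine density of $G^+_*(\varphi\nu)$ tends to $0$ at infinity, and hence vanishes identically. As $\varphi\le0$ on $Z$, we get $\varphi=0$ $\nu$-almost everywhere, and on all of $Z$ by continuity.
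\end{proof}

\begin{proof}[Proof of Proposition \ref{p:direction}]
Assume by contradiction that $\log^+\max_{J_f^*}|\tau_{v_n}|=o(|v_n|)$ along a subsequence. Set $h:=h_\eta-\ell_\xi(\eta)$. We have $|\Lambda_v|\le2|\tau_v|$ on $\B^*$, so Lemma \ref{l:BW} and \eqref{eq:excess} give
\[
b(v_n)H+\re\big(h_{v_n}-\ell_\xi(v_n)\big)\le\log2+\log^+\max_{J_f^*}|\tau_{v_n}|\qquad\text{on }Z.
\]
Dividing by $|v_n|$ and passing to the limit, we see that $b(\eta)H+\re h\le0$ on $Z$. This pluriharmonic function tends to $0$ at infinity in $Z$. By Lemma \ref{l:mean},
\begin{equation}\label{eq:equality}
b(\eta)H+\re h=0\qquad\text{on }Z.
\end{equation}

The two terms in \eqref{eq:equality} decay at different speeds. Fix $\zeta\in Z$. We have $H(f^n(\zeta))=\lambda^{-n}H(\zeta)$. On the other hand, $h(0)=0$ and Lemma \ref{l:chart} give $h(f^n(\zeta))=O(e^{-\delta\lambda^n})$ for some $\delta>0$. As $f^n(\zeta)\in Z$ and $b(\eta)\neq0$, it follows that $H(\zeta)=0$.

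Therefore, $h$ is purely imaginary on $Z$, and $\re(h^2)=-|h|^2\le0$ there. Applying Lemma \ref{l:mean} to $\re(h^2)$, we obtain $h=0$ on $Z$.

By Proposition \ref{p:corners}, the Taylor series of $h$ is not zero. Among its monomials $\sigma^w$, exactly one, say $\sigma^{w_0}$, minimizes $a(w)$. By the last two estimates in Lemma \ref{l:chart}, $h/\sigma^{w_0}$ tends to a non-zero limit at infinity in $Y$. So $h$ has no zeros in $Y$ outside a compact set. This is a contradiction, because $Z$ is not empty and $G^+$ tends to infinity along its orbits.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:growth}]
We return to the original map $f$ and basis. Write $v=a\xi+b\xi'$ in a basis of eigenvectors of $M_f$. Then $q_f(v)$ is a constant multiple of $|ab|$. The quantities $q_f(v)$, $\max_{J_f^*}|\tau_v|$, and $\max_{K_f}|\tau_v|$ do not change when $v$ is replaced by $M_fv$. Hence, we can assume that $v$ belongs to the closed cone
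\[
\mathcal C:=\{|b|\le|a|\le\lambda^2|b|\},
\]
where $\lambda$ is the spectral radius of $M_f$. This cone contains no eigenvector, and $\sqrt{q_f(v)}\asymp|v|$ on it.

By Proposition \ref{p:direction} and the compactness of the set of the directions in $\mathcal C$, there is $c>0$ such that $\log^+\max_{J_f^*}|\tau_v|\ge c|v|$ for all but finitely many primitive $v\in\mathcal C$. This gives the lower bound.

For the upper bound, choose $R\ge\max(3,|A|,|B|,|C|)$ which bounds $\tau_{(1,0)}$, $\tau_{(0,1)}$, and $\tau_{(1,\pm1)}$ on the compact set $K_f$. An induction based on \eqref{eq:edge} in each quadrant shows that $|\tau_v|\le R^{2|v|-1}$ on $K_f$ for all $v$. The proof is complete.
\end{proof}

\section{Inclusions between Julia sets and Theorem \ref{th:rigidity}}

\begin{proof}[Proof of Theorem \ref{th:rigidity}]
Replacing $f$ and $g$ by positive iterates, we can assume that they belong to $\Gamma$, and that $M_f$ and $M_g$ have determinant $1$ and positive eigenvalues. By Lemma \ref{l:filtration} (2) applied to $g$, the union of the sets $g^n(J_f^*)$ for $n\ge0$ is bounded. Fix a primitive vector $v$. The functions $\tau_{M_g^nv}=\tau_v\circ g^n$ are then uniformly bounded on $J_f^*$. By Theorem \ref{th:growth}, the sequence $q_f(M_g^nv)$ is bounded.

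Let $\lambda_g$ be the spectral radius of $M_g$. The eigendirections of $M_g$ are irrational, so $\lambda_g^{-n}M_g^nv$ converges to an eigenvector $\eta\neq0$ of $M_g$. By the above, we have $\det(\eta,M_f\eta)=0$, i.e., $\eta$ is also an eigenvector of $M_f$. Its slope is a quadratic irrational, and the Galois conjugate slope gives a second common eigendirection. Thus, in a common eigenbasis, $M_f$ and $M_g$ generate a discrete subgroup of the group of the positive diagonal matrices of determinant $1$. Such a subgroup is cyclic. So $M_f^n=M_g^m$ for some non-zero integers $n,m$, and $f^n=g^m$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:equiv}]
The sets $K_f$, $J_f$, $J_f^*$, the measure $\mu_f$, and the set of periodic points are the same for all the non-zero iterates of $f$. So (1) implies (2) and (3). Each of the equalities in (2) gives $J_f^*\subset K_g^+$. So does (3), because $K_g^+$ is closed and $J_f^*$ is contained in the closure of the set of the periodic points of $f$. Theorem \ref{th:rigidity} then gives (1).
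\end{proof}

\begin{rem}
The Cayley cubic has to be excluded. It is the quotient of $(\C^*)^2$ by the inversion, with $\tau_v(\omega)=\omega^v+\omega^{-v}$, and $\Gamma$ acts by monomial maps. For every loxodromic $f$, the set $K_f$ is the image of the torus $\{|\omega_1|=|\omega_2|=1\}$, on which $|\tau_v|\le2$ for all $v$.
\end{rem}

\begin{rem}\label{r:plane}
Theorem \ref{th:rigidity} fails for the automorphisms of $\C^2$, even for those which preserve the volume. Let $g$ be a Hénon map with a Siegel domain. Conjugating any volume-preserving Hénon map by a strong affine contraction, we obtain a map $f$ such that $K_f$ is contained in that domain. Then $K_f\subsetneq K_g$, so $f$ and $g$ have no common iterate. What excludes this on a Markov surface is the normalization $h_v(0)=0$ in Lemma \ref{l:lengths}: all the trace functions have leading coefficient $1$ at infinity.
\end{rem}

\end{document}
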